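\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\STR}{\mathsf{STR}}
\newcommand{\vSW}{v_{\mathsf{SW}}}
\newcommand{\rme}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The power of greedy lists: A short proof of the strategy representability gap in Bayesian games with submodular social welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

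\maketitle

\begin{abstract}
The strategy representability gap of a Bayesian game is the fraction of the optimal social welfare that remains attainable when each player must act on their own type alone. \citet{Fujii25} proved that, for $n$ players with monotone submodular social welfare and arbitrarily correlated types, this gap is at least $1/(c\sqrt{n})$ with $c = 2+1/(1-1/\rme) \approx 3.58$. That proof separates heavy actions from light ones and relies on the multilinear extension, the correlation gap, and a dominance theorem for negatively dependent distributions.

We give a proof that uses only the definitions of monotonicity and submodularity. Each player lists $\lceil\sqrt{n}\rceil$ of their own actions greedily and plays a uniformly random entry of the list. One short lemma and one telescoping sum show that this achieves a $1/(2\sqrt{n}+1)$ fraction of the optimum. The bound improves the original one for every $n$, and it holds for each type profile separately, so the prior plays no role.
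\end{abstract}

\tableofcontents

\section{Introduction}

A mediator who sees all types in a Bayesian game can choose the best action profile for each type profile. Players who see only their own types generally cannot do as well, even if they agree on their strategies beforehand. \citet{Fujii25} named the ratio of these two welfare values the \textit{strategy representability gap} (SR gap), and used it to bound the price of anarchy (PoA) and the price of stability (PoS) in Bayesian versions of the valid and basic utility games of \citet{Vet}.

The main theorem of that work concerns correlated priors \citep[Theorem~3.4]{Fujii25}. It states that if the social welfare is non-negative, monotone, and submodular, and the number $n$ of players is a square, then the SR gap is at least
\begin{equation}\label{original}
\frac{1}{\left(2+\frac{1}{1-1/\rme}\right)\sqrt{n}}.
\end{equation}
The order $1/\sqrt{n}$ is optimal. The proof starts from the distribution of a player's optimal action conditioned on their type. It splits the actions into heavy and light ones according to this distribution and estimates three resulting terms separately. These estimates use the gradient and concavity of the multilinear extension, a partition of the players into $\sqrt{n}$ groups, the correlation gap bound \citep{Von07,ADSY12}, and the submodular dominance theorem of \citet{QS22}.

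The purpose of this paper is to prove the theorem without any of these tools.

\begin{table}[t]
\caption{Lower bounds for correlated priors, where $c = 2+1/(1-1/\rme) \approx 3.58$. The bounds in the middle column are stated for square $n$, and those in the right column hold for all $n$. SFCBS and BNE are defined in Section~\ref{concepts}.}
\label{table}
\centering
\medskip
\begin{tabular}{lcc}
\toprule
& \citet{Fujii25} & This paper \\
\midrule
SR gap & $1/(c\sqrt{n})$ & $1/(2\sqrt{n}+1)$ \\
PoA (valid, SFCBS) & $1/(2c\sqrt{n})$ & $1/(2\sqrt{n}+3)$ \\
PoS (basic, BNE) & $1/(c\sqrt{n})$ & $1/(2\sqrt{n}+1)$ \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

We keep one idea from the original proof, which is to compare the optimum with a set containing about $\sqrt{n}$ actions of each player. What changes is the choice of this set. Instead of deriving it from the prior and the optimal action profiles, we let each player run $k$ steps of the greedy algorithm on their own actions, ignoring everybody else.

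Two losses then arise. Playing one random entry in place of the whole list costs a factor of about $k$. An action that is missing from the list adds at most a $1/k$ fraction of the list's value, and over $n$ players this costs about $n/k$. The two losses are added, and $k \approx \sqrt{n}$ balances them. Because the list controls \emph{every} action of its owner, it does not matter how the optimal action depends on the other players' types.

Our results are as follows (see Table~\ref{table}).
\begin{itemize}
\item For every $n$ and every prior, the SR gap is at least $1/(2\sqrt{n}+1)$ (Theorem~\ref{main}). Since $2\sqrt{n}+1 \le 3\sqrt{n}$, this implies \eqref{original}. The whole proof is in Section~\ref{correlated} and cites no outside result.
\item The guarantee holds for each type profile, and it is achieved by explicit strategies that need neither the prior nor shared randomness.
\item The same lemma bounds the PoA directly, avoiding the factor $2$ that is lost by passing through the SR gap (Section~\ref{poa-pos}).
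\end{itemize}
For completeness, we also give short proofs of the other bounds on the SR gap in \citet{Fujii25}: the upper bound $2/\sqrt{n}$ and the tight value $1-1/\rme$ for independent priors. These adapt known arguments and are not used in the proof of Theorem~\ref{main}.

\subsection{Related work}

\citet{Vet} introduced valid and basic utility games, and \citet{Roughgarden15} recast their PoA analysis as a smoothness argument. The Bayesian model, the SR gap, and the order $\Theta(1/\sqrt{n})$ are due to \citet{Fujii25}. We know of no other proof of \eqref{original}. \citet{LPL11} and \citet{CKK15} handled correlated types through deviations that depend only on the deviator's own type, a property called semi-smoothness. Our PoA bound follows their scheme.

The individual steps of our proof are classical. The fact that no element adds more than $f(G)/k$ to a $k$-step greedy set $G$ comes from the analysis of the greedy algorithm \citep{NWF78}. \citet{MZ15} made it one of the two defining properties of their $\beta$-nice algorithms. Summing marginal values player by player is the usual way to analyze the locally greedy algorithm \citep{FNW78}.

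The closest algorithmic work is on distributed submodular maximization. In the algorithm of \citet{MKSK13}, each machine computes a greedy solution on its own part of the ground set, and a coordinator selects from the union of these solutions. \citet{BENW15} showed that its worst-case ratio is $1/\Theta(\min\{\sqrt{r},m\})$ for cardinality bound $r$ and $m$ machines. In our setting nobody sees the lists, and each player must commit to one action. \citet{GS17} and \citet{GAHM18} studied agents who each choose one action greedily while observing only some of the others. There the guarantee deteriorates roughly in proportion to the size of the largest group of agents who decide independently.

\section{Preliminaries}

\subsection{Bayesian games with submodular social welfare}

We use the model and notation of \citet{Fujii25}. The players are $N = [n] = \{1,\dots,n\}$. Player $i$ has a finite type set $\Theta_i$, and the type profile $\theta \in \Theta = \prod_{i} \Theta_i$ is drawn from an arbitrary prior $\rho$. With type $\theta_i$, player $i$ chooses from a finite nonempty action set $A_i^{\theta_i}$. These sets are pairwise disjoint, $E$ denotes their union, and $A^\theta = \prod_i A_i^{\theta_i}$.

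A strategy $s_i$ assigns an action $s_i(\theta_i) \in A_i^{\theta_i}$ to each type. We write $S_i$ for the set of strategies of player $i$, $S = \prod_i S_i$, and $s(\theta) = (s_1(\theta_1),\dots,s_n(\theta_n))$.

The social welfare of an action profile $a$ is $\vSW(a) = f(\{a_1,\dots,a_n\})$, where $f \colon 2^E \to \mathbb{R}_{\ge 0}$ is monotone and submodular. The game is a \textit{Bayesian valid utility game} if the utilities $v_i$ satisfy
\begin{equation}\label{valid}
\sum_{i \in N} v_i(a) \le \vSW(a)
\qquad\text{and}\qquad
v_i(a) \ge \vSW(a) - f(\{a_\ell : \ell \ne i\})
\end{equation}
for all $a$ and $i$. It is a \textit{Bayesian basic utility game} if the second condition is always an equality. Defining $v_i$ by this equality makes the first condition follow from submodularity. Hence, to construct a basic (and thus valid) utility game, we only need to specify the types, the prior, the actions, and $f$.

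We write
\begin{equation*}
\OPT = \E_{\theta \sim \rho}\left[\max_{a \in A^\theta} \vSW(a)\right]
\qquad\text{and}\qquad
\STR = \max_{s \in S} \E_{\theta \sim \rho}\left[\vSW(s(\theta))\right],
\end{equation*}
and assume $\OPT > 0$. For each $\theta$, we fix a maximizer $a^\theta$ of $\vSW$ over $A^\theta$. A random strategy profile drawn independently of $\theta$ has expected welfare at most $\STR$, by averaging.

\subsection{Equilibrium concepts in Bayesian games}\label{concepts}

The following notions are needed only in Section~\ref{poa-pos}.

\begin{definition}
Let $\pi$ assign a distribution $\pi(\theta)$ over $A^\theta$ to each $\theta$, and draw $\theta \sim \rho$ and $a \sim \pi(\theta)$. We call $\pi$ a \textit{strategic-form coarse Bayesian solution} (SFCBS) if $\E[v_i(a)] \ge \E[v_i(s_i(\theta_i),a_{-i})]$ for all $i \in N$ and $s_i \in S_i$. A \textit{Bayes--Nash equilibrium} (BNE) is a profile of independent random strategies from which no player can profitably deviate to another strategy.
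\end{definition}

Every equilibrium concept considered by \citet{Fujii25}, including BNE, is a special case of SFCBS. The PoA and PoS of a concept are the expected welfare of its worst and best member, respectively, divided by $\OPT$.

\subsection{Submodular functions}

We write $X+u = X \cup \{u\}$, $X-u = X \setminus \{u\}$, $f(Y \mid X) = f(X \cup Y) - f(X)$, and $f(u \mid X) = f(\{u\} \mid X)$. Monotonicity and submodularity together say that $0 \le f(u \mid X') \le f(u \mid X)$ for all $u \in E$ and $X \subseteq X'$. Adding the elements of $Y = \{u_1,\dots,u_m\}$ one at a time gives
\begin{align}
f(Y \mid X') &\le f(Y \mid X) \qquad \text{if } X \subseteq X', \label{diminishing}\\
f(Y \mid X) &\le \textstyle\sum_{j=1}^m f(u_j \mid X), \label{subadditive}
\end{align}
where the $u_j$ need not be distinct.

\section{Strategy representability gap}

\begin{definition}[\citealp{Fujii25}]
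The \textit{strategy representability gap} of a game is $\STR/\OPT$.
\end{definition}

\subsection{Independent case}

We record the independent case for comparison. Its proof is deferred to Appendix~\ref{omitted}.

\begin{proposition}[\citealp{Fujii25}]\label{independent}
If $\rho$ is a product distribution, then the SR gap is at least $1-1/\rme$. No larger constant is valid for all $n$.
\end{proposition}

\subsection{Correlated case}\label{correlated}

We now allow an arbitrary prior and prove the main theorem.

\begin{theorem}\label{main}
Every Bayesian valid or basic utility game with $n$ players has SR gap at least $1/(2\sqrt{n}+1)$. Moreover, there are independent random strategies $s_1,\dots,s_n$, not depending on $\rho$, such that
\begin{equation}\label{pointwise}
\E_{s}\left[\vSW(s(\theta))\right] \ge \frac{1}{2\sqrt{n}+1} \max_{a \in A^\theta} \vSW(a)
\qquad \text{for every } \theta \in \Theta.
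\end{equation}
\end{theorem}

Let $k = \lceil \sqrt{n} \rceil$. For each player $i$, we define $k$ strategies $g_i^1,\dots,g_i^k \in S_i$ by choosing successively, for each type $\theta_i$,
\begin{equation*}
g_i^j(\theta_i) \in \argmax_{u \in A_i^{\theta_i}} f\big(u \;\big|\; \{g_i^1(\theta_i),\dots,g_i^{j-1}(\theta_i)\}\big).
\end{equation*}
Ties are broken arbitrarily, and repetitions are allowed. Let $G_i^{\theta_i} = \{g_i^1(\theta_i),\dots,g_i^k(\theta_i)\}$ be the set of entries of this \textit{greedy list}. The following lemma concerns a single player.

\begin{lemma}\label{greedy}
For every $i \in N$, $\theta_i \in \Theta_i$, $u \in A_i^{\theta_i}$, and $X \subseteq E$,
\begin{equation*}
f\big(G_i^{\theta_i} + u \;\big|\; X\big) \le \frac{1}{k} f(X) + \frac{k+1}{k} \sum_{j=1}^k f\big(g_i^j(\theta_i) \;\big|\; X\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $G = G_i^{\theta_i}$. The action $u$ was available at each of the $k$ greedy steps, and by \eqref{diminishing} its marginal value at that step was at least $f(u \mid G)$. Thus each step gained at least $f(u \mid G)$, and
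\begin{equation*}
k f(u \mid G) \le f(G) \le f(X) + f(G \mid X).
\end{equation*}
Using \eqref{diminishing} once more, we get
\begin{equation*}
f(G+u \mid X) \le f(G \mid X) + f(u \mid G) \le \frac{1}{k} f(X) + \frac{k+1}{k} f(G \mid X).
\end{equation*}
Applying \eqref{subadditive} to $f(G \mid X)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let each player $i$ independently draw $s_i$ uniformly from the list $g_i^1,\dots,g_i^k$. It suffices to prove \eqref{pointwise}, since its expectation over $\theta \sim \rho$ gives $\STR \ge \OPT/(2\sqrt{n}+1)$. We may assume $f(\emptyset) = 0$, because adding a non-negative constant to $f$ preserves both the lists and \eqref{pointwise}.

Fix $\theta \in \Theta$ and $a \in A^\theta$. For $i = 0,\dots,n$, define
\begin{equation*}
X_i = \{s_1(\theta_1),\dots,s_i(\theta_i)\},
\qquad
V_i = \E_s[f(X_i)],
\qquad
Y_i = \bigcup_{\ell \le i} \big(G_\ell^{\theta_\ell} + a_\ell\big).
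\end{equation*}
Then $X_i \subseteq Y_i$ and $0 = V_0 \le V_1 \le \dots \le V_n = \E_s[\vSW(s(\theta))]$. Since $s_i$ is independent of $X_{i-1}$, we have $V_i - V_{i-1} = \frac{1}{k}\sum_{j} \E_s[f(g_i^j(\theta_i) \mid X_{i-1})]$. Therefore,
\begin{align*}
\vSW(a) \le f(Y_n)
&= \sum_{i=1}^n f\big(G_i^{\theta_i} + a_i \;\big|\; Y_{i-1}\big) \\
&\le \sum_{i=1}^n \E_s\left[ f\big(G_i^{\theta_i} + a_i \;\big|\; X_{i-1}\big) \right] \tag{by \eqref{diminishing}}\\
&\le \sum_{i=1}^n \left( \frac{V_{i-1}}{k} + (k+1)(V_i - V_{i-1}) \right) \tag{by Lemma~\ref{greedy}}\\
&\le \left( \frac{n-1}{k} + k + 1 \right) V_n.
\end{align*}
Finally, $(k-\sqrt{n})^2 \le 1$ rearranges to $\frac{n-1}{k} + k \le 2\sqrt{n}$.
\end{proof}

\begin{remark}
A player can carry out this strategy knowing only $n$ and the values of $f$ on subsets of their own current action set, using $O(\sqrt{n}\,|A_i^{\theta_i}|)$ evaluations of $f$. The minimax theorem applied to \eqref{original} also yields a guarantee for every type profile, but with strategies that are not explicit and may require shared randomness.
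\end{remark}

The order $1/\sqrt{n}$ cannot be improved, as \citet{Fujii25} showed. The example below is a simplified version of that construction. It hides each player's useful action in a common pool, a device from lower bounds for auctions with correlated values \citep{BR11,FFGL13}.

\begin{proposition}\label{upper}
For every $n$, some Bayesian basic utility game with $n$ players has SR gap at most $2/\sqrt{n}$.
\end{proposition}

\begin{proof}
Take $n+k-1$ items, where $k = \lceil\sqrt{n}\rceil$, and label them $p_1,\dots,p_n,q_1,\dots,q_{k-1}$ uniformly at random. The type of player $i$ is the set of items $\{p_i,q_1,\dots,q_{k-1}\}$, without their labels. An action picks one item from this set, and $f$ counts the distinct items picked.

Letting each player $i$ pick $p_i$ shows that $\OPT = n$. Conditioned on $\theta_i$, the item $p_i$ is uniform in $\theta_i$, so any strategy of player $i$ picks it with probability $1/k$. The pool contributes at most $k-1$ further items. Hence $\STR \le n/k + k - 1 \le 2\sqrt{n}$.
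\end{proof}

The worst-case SR gap thus lies between $1/(2\sqrt{n}+1)$ and $2/\sqrt{n}$. We do not determine the optimal leading constant.

\section{Price of anarchy and stability}\label{poa-pos}

\subsection{For strategic-form coarse Bayesian solutions}

The set $X$ in Lemma~\ref{greedy} is arbitrary, so we may take it to be the set of actions played in an equilibrium.

\begin{proposition}
In every Bayesian valid utility game with $n$ players, the PoA for SFCBSs is at least $1/(2\sqrt{n}+3)$.
\end{proposition}

\begin{proof}
Let $\pi$ be an SFCBS. Draw $\theta \sim \rho$ and $a \sim \pi(\theta)$, and set $X = \{a_1,\dots,a_n\}$ and $W = \E[f(X)]$. By \eqref{diminishing} and \eqref{valid}, every $u \in A_i^{\theta_i}$ satisfies $f(u \mid X) \le f(u \mid X - a_i) \le v_i(u,a_{-i})$. For each $j \in [k]$, the equilibrium condition and \eqref{valid} then give
\begin{equation}\label{deviation}
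\sum_{i \in N} \E\left[f\big(g_i^j(\theta_i) \;\big|\; X\big)\right]
\le \sum_{i \in N} \E\left[v_i\big(g_i^j(\theta_i),a_{-i}\big)\right]
\le \sum_{i \in N} \E[v_i(a)] \le W.
\end{equation}
By monotonicity, \eqref{subadditive}, and Lemma~\ref{greedy},
\begin{equation*}
\vSW(a^\theta) \le f(X) + \sum_{i \in N} f\big(a_i^\theta \;\big|\; X\big)
\le \left(1+\frac{n}{k}\right) f(X) + \frac{k+1}{k} \sum_{j=1}^k \sum_{i \in N} f\big(g_i^j(\theta_i) \;\big|\; X\big).
\end{equation*}
Taking expectations and using \eqref{deviation}, we obtain $\OPT \le (n/k + k + 2) W \le (2\sqrt{n}+3)W$.
\end{proof}

\subsection{For Bayes--Nash equilibria}

The next bound combines Theorem~\ref{main} with the potential argument of \citet{Vet} and \citet{Fujii25}.

\begin{corollary}
In every Bayesian basic utility game with $n$ players, the PoS for BNEs is at least $1/(2\sqrt{n}+1)$.
\end{corollary}

\begin{proof}
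The expected utility of player $i$ equals the expected welfare minus a term that does not depend on $s_i$. A strategy profile attaining $\STR$ is therefore a BNE, and Theorem~\ref{main} applies.
\end{proof}

No BNE has expected welfare above $\STR$, so Proposition~\ref{upper} shows that both bounds of this section have the optimal order.

\appendix

\section{Omitted proofs}\label{omitted}

The strategy and the example below follow \citet{Fujii25}. We analyze the strategy directly by the differential inequality behind the correlation gap \citep{Von07,CCPV11}. In the example, a sequential assignment replaces the theorem on perfect matchings in random graphs.

\begin{proof}[Proof of Proposition~\ref{independent}]
\emph{Lower bound.}
Each player $i$ privately samples types $\theta'_{-i}$ for the other players from the prior and plays $x_i = a_i^{(\theta_i,\theta'_{-i})}$. Let $y = a^{\theta''}$ for a fresh $\theta'' \sim \rho$. Since $\rho$ is a product distribution, $x_1,\dots,x_n$ are independent, and $x_i$ has the same distribution as $y_i$.

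For $t \in [0,1]$, let $Z_t$ keep each $x_i$ independently with probability $t$, and consider the polynomial $h(t) = \E[f(Z_t)]$. The set $Z_t - x_i$ is independent of both $x_i$ and $y_i$. Hence, by \eqref{diminishing}, \eqref{subadditive}, and monotonicity,
\begin{equation*}
h'(t) = \sum_{i \in N} \E[f(x_i \mid Z_t - x_i)]
= \sum_{i \in N} \E[f(y_i \mid Z_t - x_i)]
\ge \sum_{i \in N} \E[f(y_i \mid Z_t)]
\ge \OPT - h(t).
\end{equation*}
Integrating $(\rme^t h(t))' \ge \rme^t\,\OPT$ over $[0,1]$ and using $h(0) \ge 0$ gives $\STR \ge h(1) \ge (1-1/\rme)\OPT$.

\emph{Tightness.}
Take $n \ge 2$ items and let $p = 1/\sqrt{n}$. The types are independent random sets, each containing every item independently with probability $p$. A player either picks an item from their type or stays idle, and $f$ counts the distinct items picked.

Let the players in turn pick an unused item whenever they can. Player $i$ fails with probability at most $(1-p)^{n-i+1}$, so $\OPT \ge n - 1/p = n(1-p)$.

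Now fix a strategy profile, and let $q_{iu} \le p$ be the probability that player $i$ picks item $u$. Bernoulli's inequality gives $1-q_{iu} \ge (1-p)^{q_{iu}/p}$. By Jensen's inequality and $\sum_{i,u} q_{iu} \le n$, the expected number of unpicked items is
\begin{equation*}
\sum_{u} \prod_{i}(1-q_{iu}) \ge \sum_{u} (1-p)^{\sum_i q_{iu}/p} \ge n(1-p)^{1/p}.
\end{equation*}
The SR gap is therefore at most $\big(1-(1-p)^{1/p}\big)/(1-p)$, which tends to $1-1/\rme$ as $n \to \infty$.
\end{proof}

\end{document}
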